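\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\widetilde{g}}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\overline{\partial}}

\begin{document}

\title[Negatively curved Calabi metrics]{A short proof of the Wu--Yang theorem on negatively curved Calabi metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu and Yang described, in terms of one decreasing function, the complete Calabi metrics with negative or nonpositive holomorphic bisectional curvature on total spaces of certain vector bundles. We give a short, self-contained proof of their theorem for all ranks at once. A Taylor expansion of the potential along a line in a fiber writes the curvature as a term from the base plus a combination of squares. The signs of the coefficients follow from one elementary identity.
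\end{abstract}

\subjclass[2020]{32Q05, 32Q15, 53C55}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of the main result}
Symmetry is a basic source of complete K\"ahler metrics with negative holomorphic bisectional curvature. We abbreviate this condition as $BI<0$, and its nonpositive version as $BI\le 0$. Two earlier constructions form the background of this note.

(1) Wu--Zheng \cite{WZ} parametrized the complete $U(n)$-invariant K\"ahler metrics on $\C^n$ with $BI>0$ by an increasing function of one variable. Chau--Li--Tam \cite[Appendix A]{CLT} noted that $BI\le0$ holds exactly when this function is nonincreasing.

(2) Calabi \cite{Calabi} constructed K\"ahler metrics on the total space of a Hermitian holomorphic vector bundle by adding a function of the fiber norm to the potential of the base.

Wu--Yang \cite{WY} combined the two constructions and obtained the following theorem. We write out the correspondence, including the scaling that it leaves free.

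\begin{theorem}[Wu--Yang {\cite[Theorem 1.1]{WY}}]\label{main}
Let $(M,g)$ be a compact K\"ahler manifold with $BI<0$, and let $(L,h)$ be a Hermitian holomorphic line bundle on $M$ with curvature form $-\lambda\omega_g$, where $\lambda>0$ is a constant. Let $\pi:X\to M$ be the total space of $L^{\oplus r}$, $r\ge1$, and let $t:X\to[0,\infty)$ be the squared norm induced by $h$. To a smooth K\"ahler metric $\g$ on $X$ with K\"ahler form
\begin{equation}\label{ansatz}
\widetilde\omega=\pi^*\omega_g+\ddbar\,u(t)
\end{equation}
associate the functions $Q=(tu')'$ and $\chi=-tQ'/Q$. Then $\g\mapsto(\chi,Q(0))$ is a bijection between
\begin{enumerate}
\item[(i)] complete K\"ahler metrics of the form \eqref{ansatz} with $BI<0$ (respectively $BI\le0$);
\item[(ii)] pairs $(\chi,c)$, where $c>0$ and $\chi\in C^\infty[0,\infty)$ is real-valued with $\chi(0)=0$ and $\chi'<0$ (respectively $\chi'\le0$) on $[0,\infty)$.
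\end{enumerate}
In particular, up to multiplying $u$ by a positive constant, the metrics in \textup{(i)} correspond bijectively to the functions $\chi$ in \textup{(ii)}.
\end{theorem}

The original proof treats $r=1$ and $r>1$ separately. It starts from two lists of curvature components, stated without their derivation, and controls the signs by two auxiliary differential inequalities. For $r>1$, the last step of assembling the components into the bisectional curvature is only indicated.

The proof given here works with the potential throughout. Every point of $X$ lies on a complex line through the origin of its fiber. We expand the potential in the directions transverse to this line, which takes only two derivatives of $u$. The expansion gives the bisectional curvature directly as a term from $M$ plus a combination of squares (Lemma \ref{curvature}). The coefficients have the right sign because $Q(\sigma t)/Q(t)$ is nonincreasing in $t$ for $0\le\sigma\le1$ (Lemma \ref{signs}). No connection forms or adapted frames are used, and neither the rank nor the zero section requires a separate case.

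\subsection{Further discussions}
The function $\chi$, the formula recovering $u$ from it, and the grouping of the curvature into squares when $r=1$ come from \cite{WY}, with the first two modeled on \cite{WZ}. Reading curvature from the Taylor series of a potential goes back to Bochner \cite{Bochner}. The monotonicity of $Q/u'$ in Lemma \ref{signs} is the counterpart of an inequality in \cite{WZ}. In the momentum coordinate of Hwang--Singer \cite{HS}, it says that the chords of a convex function through the origin have increasing slopes. Wang \cite{Wang1} uses the concave version of this fact for $BI>0$ on $\C^n$.

For an arbitrary Griffiths negative bundle, Kim--Wan--Zhang \cite{KWZ} computed the curvature of \eqref{ansatz} when $u=t$. Wang \cite{Wang2} recently proved that the total space of any such bundle over $M$ carries a complete metric with $BI<0$, by taking $u=t+bt^2+At^k$ with sufficiently large $b$, $k$ and $A$. That theorem covers more bundles. It does not determine which functions $u$ give $BI<0$ or $BI\le0$, so it does not contain Theorem \ref{main}.

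Section \ref{sec2} contains the expansion and the curvature formula. Section \ref{sec3} determines the signs and proves Theorem \ref{main}.

\section{The K\"ahler potential along a line in a fiber}\label{sec2}

Suppose that a K\"ahler metric has potential $\Phi$ in holomorphic coordinates, and that $\xi,\eta$ are constant $(1,0)$-vectors. With subscripts denoting derivatives, its curvature is
\begin{equation}\label{standard}
-R(\xi,\bar\xi,\eta,\bar\eta)=\Phi_{\xi\eta\bar\xi\bar\eta}-\sum_{p,q}\Phi^{p\bar q}\,\Phi_{\xi\eta\bar q}\,\overline{\Phi_{\xi\eta\bar p}},
\end{equation}
where $(\Phi^{p\bar q})$ is the inverse of the metric. The condition $BI<0$ means that $R(\xi,\bar\xi,\eta,\bar\eta)<0$ for all nonzero $\xi,\eta$. Below, $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are the Euclidean norm and Hermitian product in coordinates.

A smooth even function on $\mathbb{R}$ is a smooth function of the square of the variable \cite{Whitney}. Hence $u(t)$ is smooth on $X$ if and only if $u\in C^\infty[0,\infty)$. For such $u$, put
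\begin{equation}\label{PQS}
Q=(tu')',\qquad S=u'=\int_0^1Q(\sigma t)\,d\sigma,\qquad P=1+\lambda tS .
\end{equation}
For a positive function $G\in C^\infty[0,\infty)$, put $K_G=(tG'/G)'$. Thus $K_Q=-\chi'$. When $G$ and $K_G$ are evaluated at $|w|^2$, $w\in\C$, we have
\begin{equation}\label{KG}
G_{w\bar w}-|G_w|^2/G=G\,(\log G)_{w\bar w}=GK_G .
\end{equation}

Fix $x\in X$. In normal coordinates $z\in\C^m$ centered at $\pi(x)$, the metric $g$ has a potential $\varphi=|z|^2+O(|z|^4)$. For any local holomorphic frame $e$ of $L$, the function $\log h(e,e)-\lambda\varphi$ is pluriharmonic. We may therefore choose $e$ with $h(e,e)=e^{\lambda\varphi}$. After a constant unitary change of the resulting fiber coordinates, we have coordinates $(w,z,y)\in\C\times\C^m\times\C^{r-1}$ in which $x$ lies on the line $\ell=\{z=0,\ y=0\}$ and $\widetilde\omega$ has the potential
\[
\Phi=\varphi(z)+u\big(e^{\lambda\varphi(z)}(|w|^2+|y|^2)\big).
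\]
If $r=1$, the variable $y$ and all terms involving it are absent.

\begin{lemma}[expansion along $\ell$]\label{expansion}
Let $s=|w|^2$, and evaluate $u,P,Q,S,S'$ at $s$. Then
\[
\Phi=u+P|z|^2+S|y|^2+\Psi+O\big((|z|+|y|)^6\big),
\]
where
\[
\Psi=P\,(\varphi-|z|^2)+\tfrac12\lambda^2sQ\,|z|^4+\lambda Q\,|z|^2|y|^2+\tfrac12S'\,|y|^4 .
\]
In particular,
\begin{equation}\label{metric}
\g=Q\,|dw|^2+P\,|dz|^2+S\,|dy|^2\quad\text{at the points of }\ell,
\end{equation}
and \eqref{ansatz} is a K\"ahler form if and only if $Q>0$ on $[0,\infty)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{expansion}]
Let $F(a,b)=a+u(e^{\lambda a}(s+b))$, so that $\Phi=F(\varphi,|y|^2)$. At $a=b=0$,
\[
F_a=P,\qquad F_b=S,\qquad F_{aa}=\lambda^2sQ,\qquad F_{ab}=\lambda Q,\qquad F_{bb}=S'.
\]
Taylor's formula of order two and $\varphi=|z|^2+O(|z|^4)$ give the expansion. Since $u(|w|^2)_{w\bar w}=Q$, we get \eqref{metric}. Finally, $Q>0$ implies $S>0$ and $P>0$ by \eqref{PQS}.
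\end{proof}

Write tangent vectors at $x$ as $\xi=(\xi_0,\xi_1,\xi_2)$, according to the coordinates $(w,z,y)$. The symmetric tensor $Z=\xi\otimes\eta+\eta\otimes\xi$ then has the blocks
\[
Z_{jk}=\xi_j\otimes\eta_k+\eta_j\otimes\xi_k,\qquad 0\le j,k\le2 .
\]

\begin{lemma}[curvature in every rank]\label{curvature}
If $Q>0$, then at $x$
\begin{equation}\label{squares}
\begin{aligned}
-\widetilde R(\xi,\bar\xi,\eta,\bar\eta)={}&-P\,R^M(\xi_1,\bar\xi_1,\eta_1,\bar\eta_1)\\
&+\tfrac14QK_Q|Z_{00}|^2+PK_P|Z_{01}|^2+SK_S|Z_{02}|^2\\
&+\tfrac12\lambda^2tQ\,|Z_{11}|^2+\lambda Q\,|Z_{12}|^2+\tfrac12S'\,|Z_{22}|^2 ,
\end{aligned}
\end{equation}
where the coefficients are evaluated at $t=t(x)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{curvature}]
We insert Lemma \ref{expansion} into \eqref{standard}. The remainder contributes nothing. The function $\Psi$ vanishes to order four along $\ell$. So it enters only through $\Psi_{\xi\eta\bar\xi\bar\eta}$, with all four derivatives falling on $z$ and $y$. By \eqref{standard} for $M$, its first term gives the first line of \eqref{squares}. Its other terms are combinations of $|q|^2$, where $q=z_iz_j$, $z_iy_\alpha$ or $y_\alpha y_\beta$. Since $(|q|^2)_{\xi\eta\bar\xi\bar\eta}=|q_{\xi\eta}|^2$ and $q_{\xi\eta}$ is the corresponding entry of $Z$, they give the third line.

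For the remaining part $\Phi^0=u+P|z|^2+S|y|^2$, we have
\[
\Phi^0_{\xi\eta}=\tfrac12u_{ww}Z_{00}+P_w\langle Z_{01},z\rangle+S_w\langle Z_{02},y\rangle+\xi_0\eta_0\big(P_{ww}|z|^2+S_{ww}|y|^2\big).
\]
All antiholomorphic derivatives of the last term vanish on $\ell$. Hence, at $x$,
\begin{gather*}
\big(\Phi^0_{\xi\eta\bar w},\ \Phi^0_{\xi\eta\bar z},\ \Phi^0_{\xi\eta\bar y}\big)=\big(\tfrac12Q_wZ_{00},\ P_wZ_{01},\ S_wZ_{02}\big),\\
\Phi^0_{\xi\eta\bar\xi\bar\eta}=\tfrac14Q_{w\bar w}|Z_{00}|^2+P_{w\bar w}|Z_{01}|^2+S_{w\bar w}|Z_{02}|^2 .
\end{gather*}
With the diagonal metric \eqref{metric} and the identity \eqref{KG}, these give the second line.
\end{proof}

\section{Negative curvature and the function $\chi$}\label{sec3}

\begin{lemma}[signs of the coefficients]\label{signs}
Suppose that $Q>0$ and $\chi'\le0$ on $[0,\infty)$. Then $Q'$, $S'$ and $K_S$ are nonnegative, and $K_P$ is positive. If $\chi'<0$ on $[0,\infty)$, then all four are positive on $[0,\infty)$.
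\end{lemma}

\begin{proof}[Proof of Lemma \ref{signs}]
For $0\le\sigma<1$ and $t>0$,
\begin{equation}\label{ratio}
\frac{d}{dt}\log\frac{Q(\sigma t)}{Q(t)}=\frac{\chi(t)-\chi(\sigma t)}{t}=\int_\sigma^1\chi'(\tau t)\,d\tau\le0 .
\end{equation}
By continuity the two outer expressions also agree at $t=0$. Taking $\sigma=0$ gives $Q'\ge0$, and hence $S'=\int_0^1\sigma Q'(\sigma t)\,d\sigma\ge0$. Since $S/Q=\int_0^1Q(\sigma t)/Q(t)\,d\sigma$, we also get $(Q/S)'\ge0$. If $\chi'<0$, all these inequalities are strict, including at $t=0$.

Now $Q=S+tS'$ and $P'=\lambda Q$, so
\[
\frac{tS'}{S}=\frac QS-1,\qquad \frac{tP'}{P}=\frac QS\Big(1-\frac1P\Big).
\]
The first identity gives $K_S=(Q/S)'$. The second gives $K_P>0$, because $P\ge1$ and $P'>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1: The parametrization.}
By Lemma \ref{expansion}, a K\"ahler metric of the form \eqref{ansatz} determines $Q>0$, and its function $\chi$ is smooth with $\chi(0)=0$. Conversely, let $c>0$ and let $\chi\in C^\infty[0,\infty)$ satisfy $\chi(0)=0$. Then $\chi(t)/t$ is smooth, and the only $Q$ with these data is
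\[
Q(t)=c\,\exp\Big(-\int_0^t\frac{\chi(\tau)}{\tau}\,d\tau\Big)>0 .
\]
By \eqref{PQS}, this determines a smooth $u$ up to an additive constant. So $\g\mapsto(\chi,Q(0))$ is a bijection from all K\"ahler metrics of the form \eqref{ansatz} onto all such pairs $(\chi,c)$. Multiplying $u$ by $a>0$ replaces $(\chi,c)$ by $(\chi,ac)$.

\textbf{Step 2: The curvature.}
For $\xi=\eta=\partial/\partial w$, formula \eqref{squares} reads $\widetilde R(\xi,\bar\xi,\eta,\bar\eta)=Q\chi'$. Thus $BI<0$ implies $\chi'<0$, and $BI\le0$ implies $\chi'\le0$.

If $\chi'\le0$, then every term on the right of \eqref{squares} is nonnegative by Lemma \ref{signs}, so $BI\le0$. Suppose that $\chi'<0$ and $\widetilde R(\xi,\bar\xi,\eta,\bar\eta)=0$. Then every term vanishes. Since $M$ has $BI<0$, the first one gives $\xi_1=0$ or $\eta_1=0$, and so $Z_{11}=0$. The other five blocks in \eqref{squares} have positive coefficients, so $Z=0$. As $|Z|^2=2|\xi|^2|\eta|^2+2|\langle\xi,\eta\rangle|^2$, we conclude that $\xi=0$ or $\eta=0$. Hence $BI<0$.

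\textbf{Step 3: Completeness.}
If $\chi'\le0$, then $Q\ge Q(0)$ by Lemma \ref{signs}. At $x$ we have $t=|w|^2$ and $dt=\bar w\,dw+w\,d\bar w$. By \eqref{metric},
\[
\big(d\sqrt{1+t}\,\big)^2\le|dw|^2\le \g/Q(0)
\]
as quadratic forms at $x$. Since $x$ was arbitrary, $\sqrt{1+t}$ is Lipschitz on $(X,\g)$. It is proper because $M$ is compact. Therefore closed bounded subsets of $X$ are compact, and $\g$ is complete.
\end{proof}

\begin{remark}
For $r>1$, formula \eqref{squares} gives
\[
\widetilde R_{w\bar wy_\alpha\bar y_\alpha}=-SK_S=-(tu'')'+t(u'')^2/u'.
\]
The last term is missing from the list of components in \cite[Section 3]{WY} (version dated November 16, 2025), where the inequality checked is $(tu'')'>0$. It does appear in the formula for $\C^n$ in Appendix A of that paper. Lemma \ref{signs} supplies the stronger inequality that is needed, so the statement of the theorem is unaffected.
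\end{remark}

\end{document}
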